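\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=cyan]{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{1\!{\rm l}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the interior representation for non-autonomous
parabolic equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Auscher, Monniaux and Portal proved that weak solutions of
$\partial_t u=\Div A\nabla u$ with at most Gaussian growth are reproduced by
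the $L^2$ propagators, that is $u(t)=\Gamma(t,s)u(s)$, when $A$ is elliptic with
bounded measurable complex entries. Their argument pairs $u$ with a solution of
the backward adjoint equation. We give a short proof that stays with the forward
equation. It applies the basic energy inequality with two time-independent
weights, a cut-off and a hyperbolic sine, and needs neither gradient bounds nor
previously established off-diagonal estimates. The proof covers systems. For a
single equation it multiplies the admissible growth exponent by four, which is
best possible for the heat equation.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec1}

This note is about the equation
\begin{equation}
\label{eq1}
\partial_t u(t,x)=\Div\bigl(A(t,x)\nabla u(t,x)\bigr),\quad t>0,\ x\in\R^n.
\end{equation}
Here $A$ is a measurable function with values in the complex $n\times n$
matrices, and there are constants $0<\lambda\le\Lambda$ such that, for almost
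every $(t,x)$,
\begin{equation}
\label{ell}
|A(t,x)\xi|\le\Lambda|\xi|,\qquad
\re\bigl(A(t,x)\xi\cdot\overline{\xi}\,\bigr)\ge\lambda|\xi|^2
\qquad\forall\,\xi\in\C^n.
\end{equation}
Throughout, we set
$$
\alpha=\frac{\lambda}{4\Lambda^2}.
$$

\begin{definition}
Given an open interval $I\subset(0,\infty)$, we call
$u\in L^2_{\rm loc}(I;H^1_{\rm loc}(\R^n))$ a weak solution of \eqref{eq1} on
$I\times\R^n$ if
\begin{equation}
\label{eq:weak}
\iint u\,\overline{\partial_t\varphi}\dd x\dd t
=\iint A\nabla u\cdot\overline{\nabla\varphi}\dd x\dd t
\qquad\forall\,\varphi\in\mathscr{C}_c^\infty(I\times\R^n).
\end{equation}
\end{definition}

Such a function has a representative in $\mathscr{C}(I;L^2_{\rm loc}(\R^n))$,
see Lemma~\ref{lem:energy}. We always use this representative, so that
$u(t)=u(t,\cdot)$ is defined for every $t\in I$.

For $L^2$ data, the Cauchy problem was solved by Lions \cite{Li57}. His theorem
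provides the propagators $\Gamma(t,s)$, contractions on $L^2(\R^n)$ that take a
datum at time $s$ to the energy solution at time $t$. For real coefficients,
Aronson \cite{Ar68} obtained existence and uniqueness in classes with Gaussian
growth, together with representation by a kernel. For complex coefficients,
pointwise kernel bounds and the maximum principle are no longer available.
Auscher, Monniaux and Portal showed that the propagators nevertheless govern
growing solutions at positive times \cite[Theorem~5.1]{AMP}. This is the main
result of their paper, and the basis of their uniqueness theorems for $L^p$ data.
It also underlies later uniqueness results in tent spaces \cite{Za20,AH23,Ho25}.
We prove it in the following form.

\begin{theorem}
\label{thm:main}
Let $0\le a<b<\infty$ and $\gamma\in\R$. Suppose that $u$ is a weak solution of
\eqref{eq1} on $(a,b)\times\R^n$ with
\begin{equation}
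\label{eq:M}
M:=\int_{\R^n}\Bigl(\int_a^b\int_{B(x,\sqrt b)}|u(\tau,y)|^2\dd y\dd\tau
\Bigr)^{\frac12}e^{-\gamma|x|^2}\dd x<\infty.
\end{equation}
Let $a<s\le t<b$ satisfy $\gamma(t-s)<\alpha$. Then, for every compactly
supported $h\in L^2(\R^n)$,
\begin{equation}
\label{eq:rep}
\int_{\R^n}u(s,x)\,\overline{\Gamma(t,s)^*h(x)}\dd x
=\int_{\R^n}u(t,x)\,\overline{h(x)}\dd x,
\end{equation}
both integrals being absolutely convergent. Moreover,
\begin{equation}
\label{eq:limit}
u(t)=\lim_{R\to\infty}\Gamma(t,s)\bigl(\one_{B(0,R)}u(s)\bigr)
\quad\mbox{in }L^2_{\rm loc}(\R^n).
\end{equation}
\end{theorem}

The statement in \cite{AMP} is \eqref{eq:rep} for all $a<s\le t<b$ and
$h\in\mathscr{C}_c(\R^n)$, under the assumption
$\gamma<\frac{\alpha}{4(b-a)}$. Theorem~\ref{thm:main} gives this conclusion
whenever $\gamma\le\frac{\alpha}{b-a}$.

\medskip

The earlier proofs that we know of all proceed by duality. In \cite{AMP}, one
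first identifies $\phi(\tau)=\Gamma(t,\tau)^*h$ as a solution of the backward
adjoint equation. The two equations are then tested against each other with
cut-offs in space and in time. To remove the cut-offs, one shows that
$u\overline\phi$, $\overline\phi\nabla u$ and $u\overline{\nabla\phi}$ are
integrable, using off-diagonal bounds for $\Gamma$ and local gradient estimates
for both equations. Zato\'n \cite{Za20} carries this argument over to systems of
higher order, which we do not consider here. For the heat equation, Auscher and
Hou \cite[Section~2]{AH24} give a shorter version based on Green's formula, and
already reach the constant $\alpha=\frac14$. They still estimate the same three
products, and they use the smoothness of solutions and the heat kernel.

We prove \eqref{eq:limit} directly instead. The difference between $u$ and the
energy solution with datum $\one_{B(0,R)}u(s)$ is a weak solution that vanishes
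on $B(0,R)$ at time $s$. Any such solution is small near the origin at time $t$,
by a Gaussian factor (Lemma~\ref{lem:local}). This follows from the energy
inequality with the weight
$$
w(x)=\sinh\bigl(\mu(R-|x|)_+\bigr).
$$
The weight has compact support, so there is no cut-off to remove. It satisfies
$|\nabla w|^2=\mu^2(w^2+1)$ in $B(0,R)$, so the energy inequality becomes a
linear differential inequality. The Gaussian factor beats the growth of $u$,
which gives \eqref{eq:limit}, and the same lemma gives the absolute convergence
in \eqref{eq:rep}. The operator $\Gamma(t,s)^*$ enters only as a Hilbert space
adjoint.

The ingredients have a long history. Weighted energy estimates for the forward
equation are the classical route to uniqueness of growing solutions, as in
\cite[Theorem~2]{Ar68}. Lemma~\ref{lem:local} is an estimate of Saint-Venant
type. Estimates of this kind were used for uniqueness by Oleinik and Iosif'yan
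\cite{OI76}; see also Gushchin \cite{Gu84}. Its closest relative known to us is
Grigor'yan's $L^2$ version of Takeda's inequality for the heat equation on
manifolds \cite{Gr94}. Using an exponential weight and optimising its parameter
is the method of Gaffney \cite{Ga59} and Davies \cite{Da92}, applied to
propagators in \cite{HK04,AMP}. Our hyperbolic sine is a variant of the weight
$e^{\mu\eta}-1$, with $\eta$ a cut-off, used for resolvents in
\cite[Lemma~2.1]{AHLMT}. The contribution of this note is the observation that
one local estimate of this type, proved in a few lines, replaces the whole
duality argument.

\medskip

Section~\ref{sec2} states the two classical facts that we take from the
literature. Section~\ref{sec3} contains the energy inequality and the local
estimate. Section~\ref{sec4} contains the proof of Theorem~\ref{thm:main},
followed by remarks on systems and on the constant.

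\section{Preliminaries}
\label{sec2}

We write $B_R=B(0,R)$, and denote by $\|\cdot\|_2$ and
$\langle\cdot,\cdot\rangle$ the norm and the inner product of $L^2=L^2(\R^n)$.
The following results are due to Lions \cite{Li57}; see also
\cite[Chap.\,XVIII, \S1 and \S3]{DL}.

\subsection{Lions' lemma}

Let $J$ be a bounded open interval. If $z\in L^2(J;H^1(\R^n))$ and
$\partial_\tau z\in L^2(J;H^{-1}(\R^n))$, then $z$ has a representative in
$\mathscr{C}(\overline J;L^2)$, the function $\|z(\cdot)\|_2^2$ is absolutely
continuous, and
\begin{equation}
\label{eq:lions}
\frac{\rm d}{{\rm d}\tau}\|z(\tau)\|_2^2
=2\re\,{}_{H^{-1}}\langle\partial_\tau z(\tau),z(\tau)\rangle_{H^1}
\quad\mbox{for a.e. }\tau\in J.
\end{equation}

\subsection{Propagators}

Given $0\le s<T<\infty$ and $f\in L^2$, there is a unique weak solution $v$ of
\eqref{eq1} on $(s,T)\times\R^n$ such that
$v\in L^2(s,T;H^1(\R^n))\cap\mathscr{C}([s,T];L^2)$ and $v(s)=f$. By
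\eqref{eq:lions} and \eqref{ell}, $\|v(\tau)\|_2$ is non-increasing. Setting
$\Gamma(\tau,s)f=v(\tau)$, which does not depend on $T$, we obtain linear
operators with the following property.
\begin{enumerate}
\item[(P)]
For all $f\in L^2$, the function $\tau\mapsto\Gamma(\tau,s)f$ belongs to
$\mathscr{C}([s,\infty);L^2)$, is a weak solution on $(s,\infty)\times\R^n$,
equals $f$ at $\tau=s$, and satisfies $\|\Gamma(\tau,s)f\|_2\le\|f\|_2$.
\end{enumerate}
These are the propagators of \cite[Sections~3.4 and 3.5]{AMP}. We use nothing
about them other than (P).

\section{A priori estimates}
\label{sec3}

\subsection{The energy inequality}

The first lemma is the usual computation behind Caccioppoli's inequality.

\begin{lemma}
\label{lem:energy}
Let $v$ be a weak solution of \eqref{eq1} on $I\times\R^n$. Then $v$ has a
representative in $\mathscr{C}(I;L^2_{\rm loc})$. For every compactly supported
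Lipschitz function $w:\R^n\to\R$, the function $\|wv(\cdot)\|_2^2$ is locally
absolutely continuous on $I$, and
\begin{equation}
\label{eq:energy}
\frac{\rm d}{{\rm d}\tau}\|wv(\tau)\|_2^2
\le\frac1{2\alpha}\,\|v(\tau)\nabla w\|_2^2\quad\mbox{for a.e. }\tau\in I.
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be an open interval with compact closure in $I$. Then
$wv\in L^2(J;H^1(\R^n))$. By mollifying $w$, we may replace $\varphi$ by
$w\varphi$ in \eqref{eq:weak}. This gives
$$
\partial_\tau(wv)=\Div(wA\nabla v)-A\nabla v\cdot\nabla w
\ \in L^2(J;H^{-1}(\R^n)).
$$
Lions' lemma thus applies to $wv$. Taking $w=1$ on arbitrarily large balls gives
the continuity of $v$. By \eqref{eq:lions} and \eqref{ell},
\begin{align*}
\frac{\rm d}{{\rm d}\tau}\|wv\|_2^2
&=-2\re\int_{\R^n}A\nabla v\cdot\overline{\nabla(w^2v)}\dd x
\\
&\le-2\lambda\|w\nabla v\|_2^2+4\Lambda\|w\nabla v\|_2\,\|v\nabla w\|_2
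\ \le\ \frac{2\Lambda^2}{\lambda}\,\|v\nabla w\|_2^2,
\end{align*}
and $\frac{2\Lambda^2}{\lambda}=\frac1{2\alpha}$.
\end{proof}

\subsection{Solutions vanishing initially on a ball}

The next lemma makes no assumption on the size of the solution at infinity.

\begin{lemma}
\label{lem:local}
Let $0\le s<t<\infty$ and $0<\rho<R$. Let $v\in\mathscr{C}([s,t];L^2_{\rm loc})$
be a weak solution of \eqref{eq1} on $(s,t)\times\R^n$ with $v(s)=0$ on $B_R$.
Then
$$
\|v(t)\|_{L^2(B_\rho)}\le 3\,e^{-\alpha\frac{(R-\rho)^2}{t-s}}
\sup_{s\le\tau\le t}\|v(\tau)\|_{L^2(B_R)}.
$$
\end{lemma}

\begin{proof}
Call $m$ the supremum and set $\theta=\alpha\frac{(R-\rho)^2}{t-s}$. We may
assume $\theta\ge1$, since otherwise $3e^{-\theta}>1$. For $\mu>0$, let
$$
w(x)=\sinh\bigl(\mu(R-|x|)_+\bigr),\qquad E(\tau)=\|wv(\tau)\|_2^2.
$$
Then $E$ is continuous on $[s,t]$ and $E(s)=0$. As
$|\nabla w|^2=\mu^2(w^2+\one_{B_R})$ almost everywhere, \eqref{eq:energy} gives
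$$
E'\le\frac{\mu^2}{2\alpha}\,(E+m^2),\qquad\mbox{hence}\qquad
E(t)+m^2\le m^2e^{\frac{\mu^2(t-s)}{2\alpha}}.
$$
Choose $\mu=2\alpha\frac{R-\rho}{t-s}$, so that
$\frac{\mu^2(t-s)}{2\alpha}=\mu(R-\rho)=2\theta$. On $B_\rho$ we have
$w\ge\sinh(2\theta)\ge\frac13e^{2\theta}$, and therefore
\begin{equation*}
\|v(t)\|_{L^2(B_\rho)}\le3e^{-2\theta}E(t)^{\frac12}\le3e^{-\theta}m.
\qedhere
\end{equation*}
\end{proof}

\section{Interior representation}
\label{sec4}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $s=t$ is trivial, so let $s<t$. Replacing $\gamma$ by
$\max\{\gamma,0\}$, we may assume $\gamma\ge0$. Fix $\rho>0$ and $h\in L^2$
supported in $B_\rho$. For $R>\rho$, set
$$
N(R)=\sup_{s\le\tau\le t}\|u(\tau)\|_{L^2(B_R)},\qquad
\varepsilon(R)=e^{-\alpha\frac{(R-\rho)^2}{t-s}}N(R+1).
$$

\noindent
{\tt Step~1:}
{\sl There is $\delta>0$ such that $\varepsilon(R)=O(e^{-\delta R^2})$ as
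$R\to\infty$.}

\medskip

\noindent
Apply \eqref{eq:energy} to $u$ with $w(x)=\min\{1,(R+1-|x|)_+\}$. Integrating
from $\sigma\in(a,s)$ to $\tau\in[s,t]$, and then averaging over $\sigma$, we get
$$
N(R)^2\le\Bigl(\frac1{s-a}+\frac1{2\alpha}\Bigr)
\|u\|^2_{L^2((a,b)\times B_{R+1})}.
$$
With $r=\sqrt b$, we have
$|B_r|\,\one_{B_R}(y)\le\int_{B_{R+r}}\one_{B(x,r)}(y)\dd x$ for all $y\in\R^n$.
Multiplying by $|u(\tau,y)|$ and using Minkowski's integral inequality gives
$$
|B_r|\,\|u\|_{L^2((a,b)\times B_R)}
\le\int_{B_{R+r}}\|u\|_{L^2((a,b)\times B(x,r))}\dd x
\le Me^{\gamma(R+r)^2}.
$$
Thus $N(R+1)\le CMe^{\gamma(R+2+r)^2}$ with $C$ independent of $R$. The claim
follows because $\gamma<\frac{\alpha}{t-s}$.

\medskip

\noindent
{\tt Step~2:}
{\sl Proof of \eqref{eq:limit}.}

\medskip

\noindent
By (P), the function $v(\tau)=u(\tau)-\Gamma(\tau,s)(\one_{B_R}u(s))$ belongs to
$\mathscr{C}([s,t];L^2_{\rm loc})$ and is a weak solution on $(s,t)\times\R^n$.
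It satisfies $v(s)=0$ on $B_R$, and $\|v(\tau)\|_{L^2(B_R)}\le2N(R)$ for
$s\le\tau\le t$. Lemma~\ref{lem:local} and Step~1 yield
\begin{equation}
\label{eq:error}
\bigl\|u(t)-\Gamma(t,s)(\one_{B_R}u(s))\bigr\|_{L^2(B_\rho)}
\le6\,\varepsilon(R)\xrightarrow[R\to\infty]{}0.
\end{equation}
As $\rho$ is arbitrary, this is \eqref{eq:limit}.

\medskip

\noindent
{\tt Step~3:}
{\sl Proof of \eqref{eq:rep}.}

\medskip

\noindent
Put $g=\Gamma(t,s)^*h\in L^2$. For an integer $k>\rho$, let
$f_k=\one_{B_{k+1}\setminus B_k}|u(s)|\,g/|g|$, with $f_k=0$ where $g=0$. Then
$f_k$ vanishes on $B_k$ and $\|f_k\|_2\le N(k+1)$. By (P) and
Lemma~\ref{lem:local} applied to $\Gamma(\cdot,s)f_k$,
$$
\int_{B_{k+1}\setminus B_k}|u(s)|\,|g|\dd x
=\langle f_k,g\rangle=\langle\Gamma(t,s)f_k,h\rangle
\le3\,\varepsilon(k)\,\|h\|_2.
$$
These bounds are summable by Step~1, and $u(s)\overline g$ is locally
integrable, so $u(s)\overline g\in L^1(\R^n)$. Dominated convergence and
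\eqref{eq:error} now give
\begin{equation*}
\int_{\R^n}u(s)\,\overline g\dd x
=\lim_{R\to\infty}\bigl\langle\Gamma(t,s)(\one_{B_R}u(s)),h\bigr\rangle
=\int_{\R^n}u(t)\,\overline h\dd x.
\qedhere
\end{equation*}
\end{proof}

\subsection{Further remarks}

\begin{remark}[Systems]
It is noted in \cite{AMP} that the results there hold for systems under a
G\aa rding inequality. The same is true of the proof above. Let $u$ take values
in $\C^d$, let $A(t,x)$ act on $\C^{dn}$ with norm at most $\Lambda$, and replace
the lower bound in \eqref{ell} by
$$
\re\int_{\R^n}A(t,\cdot)\nabla f\cdot\overline{\nabla f}\dd x
\ge\lambda\|\nabla f\|_2^2
\qquad\mbox{for a.e. $t>0$ and all }f\in H^1(\R^n;\C^d).
$$
Section~\ref{sec2} is unchanged, and ellipticity was used afterwards only in the
last display of the proof of Lemma~\ref{lem:energy}. There, put $p=\nabla(wv)$
and $q=v\otimes\nabla w$, so that $w\nabla v=p-q$ and $\nabla(w^2v)=w(p+q)$. Then
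\begin{align*}
\re\int_{\R^n}A\nabla v\cdot\overline{\nabla(w^2v)}\dd x
&=\re\int_{\R^n}A(p-q)\cdot\overline{(p+q)}\dd x
\\
&\ge\lambda\|p\|_2^2-2\Lambda\|p\|_2\|q\|_2-\Lambda\|q\|_2^2
\ \ge\ -\frac{2\Lambda^2}{\lambda}\|q\|_2^2,
\end{align*}
since $\lambda\le\Lambda$. Hence \eqref{eq:energy}, and with it
Theorem~\ref{thm:main}, holds with $\alpha/2$ in place of $\alpha$. This still
contains the range $\gamma<\frac{\alpha}{4(b-a)}$.
\end{remark}

\begin{remark}[The constant]
For the heat equation, $\lambda=\Lambda=1$, and $\alpha=\frac14$ cannot be
replaced by a larger number in Theorem~\ref{thm:main}. Indeed, let $a<s<t<b$ and
$\gamma>\beta>\frac1{4(t-s)}$, and set
$$
u(\tau,x)=\zeta(\tau)^{-\frac n2}\exp\Bigl(\frac{|x|^2}{4\zeta(\tau)}\Bigr),
\qquad\zeta(\tau)=\frac{1+i}{8\beta}-(\tau-s).
$$
As $\operatorname{Im}\zeta=\frac1{8\beta}$, this is a smooth solution of the heat
equation for all $\tau\in\R$, and $\re\frac1{4\zeta(\tau)}\le\beta$ with
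equality at $\tau=s$. Thus $|u(\tau,x)|\le Ce^{\beta|x|^2}$, which implies
\eqref{eq:M}, while $|u(s,x)|=ce^{\beta|x|^2}$ with $c>0$. If
$h\in\mathscr{C}_c(B_\rho)$ is non-negative and not identically zero, then
$$
\Gamma(t,s)^*h(x)=e^{(t-s)\Delta}h(x)\ge c'e^{-\frac{(|x|+\rho)^2}{4(t-s)}}
$$
for some $c'>0$. So the integrand on the left of \eqref{eq:rep} is not in
$L^1(\R^n)$.
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{Ar68}
D.\,G. Aronson, \emph{Non-negative solutions of linear parabolic equations},
Ann. Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 607--694.

\bibitem{AHLMT}
P. Auscher, S. Hofmann, M. Lacey, A. McIntosh, and Ph. Tchamitchian,
\emph{The solution of the Kato square root problem for second order elliptic
operators on $\R^n$}, Ann. of Math. (2) \textbf{156} (2002), 633--654.

\bibitem{AH23}
P. Auscher and H. Hou, \emph{On well-posedness and maximal regularity for
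parabolic Cauchy problems on weighted tent spaces}, arXiv:2311.04844.

\bibitem{AH24}
P. Auscher and H. Hou, \emph{On representation of solutions to the heat
equation}, C. R. Math. Acad. Sci. Paris \textbf{362} (2024), 761--768.

\bibitem{AMP}
P. Auscher, S. Monniaux, and P. Portal, \emph{On existence and uniqueness for
non-autonomous parabolic Cauchy problems with rough coefficients},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19} (2019), 387--471;
arXiv:1511.05134.

\bibitem{DL}
R. Dautray and J.-L. Lions, \emph{Mathematical analysis and numerical methods
for science and technology, Vol.~5: Evolution problems I}, Springer, Berlin, 1992.

\bibitem{Da92}
E.\,B. Davies, \emph{Heat kernel bounds, conservation of probability and the
Feller property}, J. Anal. Math. \textbf{58} (1992), 99--119.

\bibitem{Ga59}
M.\,P. Gaffney, \emph{The conservation property of the heat equation on
Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{12} (1959), 1--11.

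\bibitem{Gr94}
A. Grigor'yan, \emph{Integral maximum principle and its applications},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{124} (1994), 353--362.

\bibitem{Gu84}
A.\,K. Gushchin, \emph{On the uniform stabilization of solutions of the second
mixed problem for a parabolic equation}, Math. USSR-Sb. \textbf{47} (1984),
439--498.

\bibitem{HK04}
S. Hofmann and S. Kim, \emph{Gaussian estimates for fundamental solutions to
certain parabolic systems}, Publ. Mat. \textbf{48} (2004), 481--496.

\bibitem{Ho25}
H. Hou, \emph{On well-posedness for non-autonomous parabolic Cauchy problems
with rough initial data}, arXiv:2505.09387.

\bibitem{Li57}
J.-L. Lions, \emph{Sur les probl\`emes mixtes pour certains syst\`emes
paraboliques dans des ouverts non cylindriques}, Ann. Inst. Fourier \textbf{7}
(1957), 143--182.

\bibitem{OI76}
O.\,A. Oleinik and G.\,A. Iosif'yan, \emph{An analogue of Saint-Venant's
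principle and the uniqueness of solutions of boundary value problems for
parabolic equations in unbounded domains}, Russian Math. Surveys \textbf{31}
(1976), no.~6, 153--178.

\bibitem{Za20}
W. Zato\'n, \emph{Tent space well-posedness for parabolic Cauchy problems with
rough coefficients}, J. Differential Equations \textbf{269} (2020),
11086--11164; arXiv:1909.12197.

\end{thebibliography}
}

\end{document}
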